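\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Diffusive transport bounds for the multivariate Central Limit Theorem in Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu_n$ be the law of the normalized sum of $n$ independent random vectors with a common isotropic law $\mu$ on $\RR^d$, and let $\gamma$ be the Gaussian measure. For every $p\geq2$ we prove that $W_p(\nu_n,\gamma)\leq C_p(w+w^2)/\sqrt n$, where $w=W_{p+2}(\mu,\gamma)$ and $C_p$ depends only on $p$. More generally, we bound $\sqrt n\,W_p(\nu_n,\gamma)$ by the sum of $W_p(\mu,\gamma)$ and a second order transport cost between $\mu$ and $\gamma$. Up to constants, these results contain both the optimal moment bounds and the Stein kernel bounds, which so far were separate. They vanish at $\mu=\gamma$ and apply to discrete measures. For uniformly log-concave $\mu$ they determine $\sup_n\sqrt n\,W_2(\nu_n,\gamma)$ up to a dimension-free factor.
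\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^d$ whose law $\mu$ is centered with covariance matrix $I_d$, and let $\nu_n$ be the law of $n^{-1/2}(X_1+\dots+X_n)$, where the $X_i$ are independent copies of $X$. We study the speed at which $\nu_n$ approaches the standard Gaussian measure $\gamma$ in the Wasserstein distances
\[
W_p(\alpha,\beta)=\inf\{\|Y-Y'\|_p : Y\sim\alpha,\ Y'\sim\beta\},\qquad p\geq2 .
\]
Here $\|Y\|_p=\EE[\|Y\|^p]^{1/p}$, and $\|\cdot\|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix.

Two kinds of bounds of order $n^{-1/2}$ are available. The first kind involves moments. After the univariate results of \citep{Rio,Bobkov} and the results of \citep{Zhai,EMZ} for bounded vectors, Bonis (Theorem 1 of \citep{Bonis}) proved that
\beq\label{eq:bonis}
W_p(\nu_n,\gamma)\leq \frac{C_p}{\sqrt n}\Big(d^{1/4}\big\|\EE[XX^T\|X\|^2]\big\|^{1/2}+\|X\|_{p+2}^{1+2/p}\Big).
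\eeq
Fang, Su, Wang and Wang \citep{FSWW} recently sharpened this inequality. In our setting their result reads
\beq\label{eq:fang}
W_p(\nu_n,\gamma)\leq \frac{C_p}{\sqrt n}\Big(\|X\|_4^2+\|X\|_{p+2}^{1+2/p}\Big).
\eeq
This cannot be improved in the worst case. However, the right-hand side is at least of order $d/\sqrt n$ for every $\mu$, even for $\mu=\gamma$.

The second kind involves a Stein kernel of $\mu$, that is, a matrix field $\tau$ with $\EE[X\cdot\nabla\phi(X)]=\EE\langle\tau(X),\nabla^2\phi(X)\rangle$ for all test functions $\phi$. Building on \citep{LNP}, Courtade, Fathi and Pananjady \citep{CFP} showed that
\beq\label{eq:cfp}
W_2(\nu_n,\gamma)\leq\frac{\|\tau(X)-I_d\|_2}{\sqrt n},
\eeq
and that the numerator can be made at most $\sqrt{(K-1)d}$ when $\mu$ has Poincar\'e constant $K$. Versions for $W_p$ are given in \citep{Fathi}. Such bounds vanish at $\gamma$ and can grow like $\sqrt d$. On the other hand, a finitely supported $\mu$ has no Stein kernel, however close to $\gamma$ it may be. It is pointed out in \citep{Bonis} that (\ref{eq:bonis}) does not generalize (\ref{eq:cfp}). The gap was narrowed in \citep{Bonis2}, but only asymptotically, with a remainder depending on $d$ and $\mu$. If a Poincar\'e inequality is assumed only for a Gaussian smoothing of $\mu$, the order $\sqrt d$ is obtained in \citep{Courtade} with the slower rate $n^{-1/4}$.

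Our first result replaces the moments of $X$ in (\ref{eq:fang}) by those of its deviation from a Gaussian vector. Quantities of this type are known as pseudo-moments in Berry--Esseen theory \citep{Zolotarev}.

\begin{theorem}\label{thm:pseudo}
For each $p\geq2$ there is a constant $C_p$, depending only on $p$, such that for all $d,n\geq1$ and every coupling of $X$ with a vector $Z\sim\gamma$,
\beq\label{eq:pseudo}
W_p(\nu_n,\gamma)\leq\frac{C_p}{\sqrt n}\Big(\|X-Z\|_p+\|X-Z\|_4^2+\|X-Z\|_{p+2}^{1+2/p}\Big).
\eeq
In particular, $W_p(\nu_n,\gamma)\leq 2C_p(w+w^2)/\sqrt n$ with $w=W_{p+2}(\mu,\gamma)$.
\end{theorem}

Since $\|Z\|_q\leq C_q\|X\|_q$ and $\|X\|_q\geq 1$ for $q\geq2$, any coupling gives back (\ref{eq:fang}), hence (\ref{eq:bonis}), up to the constant. A good coupling can do better by an arbitrarily large factor. For instance, if $W_4(\mu,\gamma)\leq1$, the bound on $W_2$ is $CW_4(\mu,\gamma)/\sqrt n$ instead of $Cd/\sqrt n$, with no regularity assumption. The linear term is needed already for $n=1$. The square cannot be replaced by a smaller power: if $X$ is uniform on the points $\pm\sqrt d\,e_j$, then $w\leq C_p\sqrt d$, while $\liminf_n\sqrt n\,W_2(\nu_n,\gamma)\geq d/4$ by Proposition 1.2 of \citep{Zhai}.

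The argument behind Theorem~\ref{thm:pseudo} also covers (\ref{eq:cfp}). Write $\gamma_t$ for the centered Gaussian measure with covariance $tI_d$. By a \emph{path} we mean a family $(Y_u,\sigma_u)_{0\leq u\leq1}$ of centered random vectors and symmetric random matrices such that
\beq\label{eq:path}
\EE[\phi(Y_s)]-\EE[\phi(Y_0)]=\int_0^s\EE\langle\sigma_u,\nabla^2\phi(Y_u)\rangle\,du,
\qquad s\in[0,1],\ \phi\in\mathcal C_c^\infty .
\eeq
The matrices $\sigma_u$ need not be positive. For $\ell\geq0$, let
\[
D_{p,\ell}(\mu)=\inf\Big(\int_0^1\|\sigma_u-\EE[\sigma_u]\|_p^2\,du\Big)^{1/2},
\]
where the infimum is over the paths from $\mu*\gamma_\ell$ to $\gamma_{1+\ell}$ along which $\Cov(Y_u)\preceq(1+\ell)I_d$. This is a centered, multidimensional variant of the diffusive transport distance of Matthes, Rott, Savar\'e and Schlichting \citep{MRSS}. The case $\sigma_u\succeq0$ is the martingale transport of \citep{HT}.

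\begin{theorem}\label{thm:main}
For each $p\geq2$ there is a constant $C_p$, depending only on $p$, such that for all $d,n\geq1$ and $\ell\geq0$,
\[
W_p(\nu_n,\gamma)\leq C_p\sqrt{\frac{1+\ell}{n}}\,\big(W_p(\mu,\gamma)+D_{p,\ell}(\mu)\big).
\]
\end{theorem}

Both $W_2(\mu,\gamma)^2$ and $D_{2,\ell}(\mu)^2$ are subadditive over product measures, so this bound has the right behavior with respect to the dimension. Particular paths give explicit statements.

\begin{corollary}\label{cor:main}
Let $p\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(a)] If $X=\xi_1+\dots+\xi_r$ with $\EE[\xi_a\mid(\xi_{a'})_{a'\neq a}]=0$ for every $a$, then
\[
W_p(\nu_n,\gamma)\leq \frac{C_p}{\sqrt n}\Big\|\sum_{a}\xi_a\xi_a^T\Big\|_p .
\]
\item[(b)] If $Y\sim\mu*\gamma_\ell$ has a Stein kernel $\tau$, then
\[
W_p(\nu_n,\gamma)\leq C_p\sqrt{\frac{1+\ell}{n}}\,\big(W_p(\mu,\gamma)+\|\tau(Y)-(1+\ell)I_d\|_p\big).
\]
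If $\ell>0$ and $\mu*\gamma_\ell$ has Poincar\'e constant $K$, then $W_2(\nu_n,\gamma)\leq C(1+\ell)\sqrt{Kd/n}$.
\item[(c)] If $X=T(Z)$ with $Z\sim\gamma$ and $T$ a $\Lambda$-Lipschitz map, then
\[
W_p(\nu_n,\gamma)\leq \frac{C_p\Lambda}{\sqrt n}\,\|T(Z)-Z\|_p .
\]
\end{enumerate}
\end{corollary}

For $p=2$ and $r=1$, part (a) is (\ref{eq:fang}). If each coordinate of $X$ is centered conditionally on the others, it gives the rate $\sqrt{d/n}$ as soon as the coordinates have bounded fourth moments. For $p=2$ and $\ell=0$, part (b) is (\ref{eq:cfp}) up to the constant, because $W_2(\mu,\gamma)\leq\|\tau(X)-I_d\|_2$ \citep{LNP}. For $\ell>0$ it improves the rate of \citep{Courtade} to $n^{-1/2}$, and it applies to discrete measures with a spectral gap (see Section~\ref{sec:cor}). Finally, suppose that the optimal map from $\gamma$ to $\mu$ is $\Lambda$-Lipschitz. By \citep{Caffarelli}, this holds when $\mu$ has density $e^{-V}$ with $\nabla^2V\succeq\Lambda^{-2}I_d$. Then part (c) determines the best constant for the individual law $\mu$:
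\beq\label{eq:twosided}
W_2(\mu,\gamma)\leq\sup_{n\geq1}\sqrt n\,W_2(\nu_n,\gamma)\leq C\Lambda\,W_2(\mu,\gamma).
\eeq

We do not obtain a two-sided estimate like (\ref{eq:twosided}) for general $\mu$. We also restrict ourselves to identically distributed isotropic summands and make no attempt at good constants, whereas \citep{FSWW} treats general independent summands with a small explicit constant for $p=2$.

Let us describe the proof. As in Lindeberg's method, and as in \citep{Zhai}, we replace the summands by Gaussian vectors and use the Gaussian part already produced as a smoothing. We do so in dyadic blocks. Estimating each block separately would lose a factor $\log n$. Instead, we bound the cost of a block by the Fisher information of all the remaining summands. This information is in turn controlled by the costs of the blocks, and the resulting system of inequalities is a contraction.

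Section~\ref{sec:notations} fixes the notations and Section~\ref{sec:block} bounds the cost of one block. The blocks are summed in Section~\ref{sec:W2} for $p=2$ and in Section~\ref{sec:Wp} for $p>2$, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:pseudo} and Corollary~\ref{cor:main} are derived in Section~\ref{sec:paths}. Three auxiliary lemmas are proved in Section~\ref{sec:technical}.

\section{Notations and definitions}\label{sec:notations}

We write $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt scalar product, $\preceq$ for the order on symmetric matrices, and $\gamma_\Sigma$ for the centered Gaussian measure with covariance $\Sigma$. The letter $C$ stands for absolute constants and $C_p$ for constants depending only on $p$; both may change from line to line. Note that $\sqrt n\,W_p(\nu_n,\gamma)=W_p(\mu^{*n},\gamma_n)$.

For an invertible matrix $\Omega$, let $W_{p,\Omega}$ be the Wasserstein distance associated with the norm $x\mapsto\|\Omega x\|$. Convolving two measures with a common factor does not increase these distances. Rosenthal's inequality \citep{Pinelis} states that i.i.d.\ centered vectors satisfy
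\beq\label{eq:rosenthal}
\|\xi_1+\dots+\xi_m\|_p\leq C_p\big(m^{1/2}\|\xi_1\|_2+m^{1/p}\|\xi_1\|_p\big).
\eeq
In particular $W_p(\mu^{*m},\gamma_m)\leq C_p\sqrt m\,W_p(\mu,\gamma)$, with constant $1$ for $p=2$.

For a path, we always assume that the law of $(Y_u,\sigma_u)$ is measurable in $u$ and that $\int_0^1\EE\|\sigma_u\|\,du<\infty$. With $\bar\sigma_u=\sigma_u-\EE[\sigma_u]$, its \emph{action matrix} and its \emph{$p$-action} are
\[
A=\int_0^1\EE[\bar\sigma_u^2]\,du,\qquad a_p=\Big(\int_0^1\|\bar\sigma_u\|_p^2\,du\Big)^{1/2},
\]
so that $\tr A=a_2^2\leq a_p^2$. Given $\ell\geq0$, the path is \emph{admissible} if $a_2<\infty$, $Y_1\sim\gamma_{1+\ell}$ and $\Cov(Y_u)\preceq(1+\ell)I_d=\Cov(Y_0)$ for all $u$. Reversing time in a path does not change $A$ or $a_p$. Running three paths in succession at triple speed gives a path whose $A$ and $a_p^2$ are three times the sums of the individual ones. Adding or removing an independent Gaussian vector is done by a path with deterministic $\sigma_u$, whose action is zero.

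Call a measure \emph{smoothed} if it is the law $\pi$ of $N=Y+G$, where $Y$ is centered and square integrable and $G\sim\gamma_{\Sigma_0}$ is independent of $Y$, with $\Sigma_0$ positive definite. Its score, the gradient of the logarithm of its density, satisfies
\beq\label{eq:score}
\rho(N)=-\EE[\Sigma_0^{-1}G\mid N].
\eeq
Let $\Sigma$ be the covariance of $\pi$. We denote by $H(\pi)$ the relative entropy of $\pi$ with respect to $\gamma_\Sigma$, and we set
\[
\cI(\pi)=\EE[\rho(N)\rho(N)^T],\qquad J(\pi)=\tr\big(\cI(\pi)-\Sigma^{-1}\big).
\]
Thus $J(\pi)$ is the Fisher information of $\pi$ relative to $\gamma_\Sigma$. We use the following facts, discussed in Section~\ref{sec:infoproof}.

\begin{lemma}\label{lem:info}
Let $\pi,\pi'$ be smoothed measures with the same covariance $\Sigma$, let $\Sigma_0$ be as above for $\pi$, and let $t>0$.
\begin{enumerate}
\item[(i)] $\Sigma^{-1}\preceq\cI(\pi)\preceq\Sigma_0^{-1}$.
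\item[(ii)] $H(\pi*\gamma_t)$ is non-increasing in $t$, and $tJ(\pi*\gamma_t)\leq2H(\pi)$.
\item[(iii)] $H(\alpha*\gamma_t)\leq W_2(\alpha,\gamma_{\Cov(\alpha)})^2/(2t)$ for any centered, square integrable $\alpha$.
\item[(iv)] $H(\pi)\leq H(\pi')+W_2(\pi,\pi')\sqrt{J(\pi)}$.
\item[(v)] $W_2(\pi,\gamma_\Sigma)^2\leq4\int_0^\infty H(\pi*\gamma_s)\,ds$.
\end{enumerate}
\end{lemma}

\section{Wasserstein bounds along a path}\label{sec:block}

Fix $\ell\geq0$. A path solves a second order equation. In the presence of an independent smoothed vector, one derivative can be integrated by parts, and the path becomes an ordinary transport.

\begin{lemma}\label{lem:block}
Consider an admissible path starting from $\alpha$. Let $\bar\sigma_u^{(m)}$ be a sum of $m$ independent copies of $\bar\sigma_u$, and let $N$ be an independent vector with smoothed law $\eta$ and score $\rho$. Let $\Theta$ be a linear map such that $\Theta(M)+\Theta(M)^T=2M$ for every symmetric matrix $M$. Then, for any invertible $\Omega$,
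\[
W_{p,\Omega}\big(\alpha^{*m}*\eta,\ \gamma_{m(1+\ell)}*\eta\big)\leq\int_0^1\big\|\Omega\,\Theta(\bar\sigma_u^{(m)})\rho(N)\big\|_p\,du .
\]
\end{lemma}

\begin{proof}
A cutoff extends (\ref{eq:path}) to $\phi(x)=e^{iy\cdot x}$. Hence the characteristic function of $Y_u$ at $y$ is absolutely continuous in $u$, with derivative $-\EE[(y\cdot\sigma_uy)e^{iy\cdot Y_u}]$. Letting $y\to0$ in the integrated identity gives $\Cov(Y_s)=\Cov(Y_0)+2\int_0^s\EE[\sigma_u]\,du$.

Take $m$ independent copies of $(Y_u,\sigma_u)$. Let $U_u$ be the sum of the $m$ copies of $Y_u$, of $N$, and of an independent centered Gaussian vector with covariance $m((1+\ell)I_d-\Cov(Y_u))$. The laws of $U_0$ and $U_1$ are the two measures to be compared. By the product rule, the characteristic function of $U_u$ has derivative $-\EE[(y\cdot\bar\sigma_u^{(m)}y)e^{iy\cdot U_u}]$. Fourier inversion and an integration by parts in $N$ give, for $\phi\in\mathcal C_c^\infty$ and almost every $u$,
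\[
\frac{d}{du}\EE[\phi(U_u)]=\EE\langle\Theta(\bar\sigma_u^{(m)}),\nabla^2\phi(U_u)\rangle=-\EE\big[\Theta(\bar\sigma_u^{(m)})\rho(N)\cdot\nabla\phi(U_u)\big].
\]
The laws of the $U_u$ therefore form a weakly continuous solution of the continuity equation, with square integrable velocity $v_u(x)=-\EE[\Theta(\bar\sigma_u^{(m)})\rho(N)\mid U_u=x]$. By the superposition principle (Theorem 8.2.1 of \citep{AGS}), they are the marginals of a random absolutely continuous curve solving $\dot x_u=v_u(x_u)$. We conclude by applying the inequalities of Minkowski and Jensen to $\Omega(x_1-x_0)$.
\end{proof}

To apply this lemma to $\mu$, each summand must borrow a Gaussian vector of covariance $\ell I_d$. Let $L$ be the smallest power of two with $L\geq\max(1,2\ell)$, so that $L\leq4(1+\ell)$, and let
\[
\cK=\{L,2L,4L,\dots\}.
\]
If $k\in\cK$ and $0\leq m\leq k$, write $m=m_1+\dots+m_L$ with integers $0\leq m_r\leq k/L$. Since $m_r\ell\leq k/2$, the $L$ groups can be replaced one after the other using the same factor $\gamma_{k/2}$. Thus
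\beq\label{eq:rounds}
W_{p,\Omega}\big(\mu^{*m}*\gamma_{k/2}*\eta,\ \gamma_{m+k/2}*\eta\big)\leq\sum_{r=1}^LW_{p,\Omega}\big((\mu*\gamma_\ell)^{*m_r}*\eta,\ \gamma_{m_r(1+\ell)}*\eta\big).
\eeq
Take $p=2$, $\Omega=I_d$ and $\Theta(M)=M$. As $\bar\sigma_u$ is centered, $\|\bar\sigma_u^{(m)}\rho(N)\|_2^2=m\langle\EE[\bar\sigma_u^2],\cI(\eta)\rangle$. So, if an admissible path from $\mu*\gamma_\ell$ has action matrix $A$, the Cauchy--Schwarz inequality gives
\beq\label{eq:block2}
W_2\big(\mu^{*m}*\gamma_{k/2}*\eta,\ \gamma_{m+k/2}*\eta\big)^2\leq Lm\,\langle A,\cI(\eta)\rangle .
\eeq

\section{The Central Limit Theorem in the $W_2$ distance}\label{sec:W2}

Fix an admissible path from $\mu*\gamma_\ell$, with action matrix $A$, and a matrix $B\succeq LA$. Let $b=\tr B$. For an integer $n\geq0$ and a real $k>0$, define
\[
\pi_{n,k}=\mu^{*n}*\gamma_{kI_d+B},
\]
and write $H(n,k)$, $J(n,k)$ and $\cI(n,k)$ for the corresponding quantities. The extra noise $\gamma_B$ costs only $\sqrt b$, and it smooths the directions in which the path is expensive.

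\begin{proposition}\label{pro:W2}
For every $n\geq1$,
\begin{gather}
W_2(\mu^{*n},\gamma_n)\leq\tfrac32\sqrt L\,W_2(\mu,\gamma)+C\sqrt b,\label{eq:W2bound}\\
\sum_{k\in\cK,\ k<n}k^2J\big((n-2k)_+,k/2\big)\leq C\big(LW_2(\mu,\gamma)^2+b\big).\label{eq:Jsum}
\end{gather}
\end{proposition}

With $B=LA$, inequality (\ref{eq:W2bound}) proves Theorem~\ref{thm:main} for $p=2$. Inequality (\ref{eq:Jsum}) will serve for $p>2$. In the proof, $\epsilon=10^{-3}$ and $\cN(x)$ is the number of eigenvalues of $B$ which are at least $x$. Summing a geometric series for each eigenvalue gives
\beq\label{eq:count}
\sum_{k\in\cK}k\,\cN(ck)\leq2b/c,\qquad c>0.
\eeq

\subsection{Replacing one block}

Let $k\in\cK$, $n\geq0$ and $m=\min(n,k)$. The measures $\pi_{n,k}$ and $\pi_{n-m,k+m}$ have the same covariance. Let $w$ be their $W_2$ distance. By (\ref{eq:block2}) with $\eta=\pi_{n-m,k/2}$,
\beq\label{eq:w}
w^2\leq m\langle B,\cI(n-m,k/2)\rangle .
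\eeq
We split $B$ according to its spectrum. By Lemma~\ref{lem:info}(i), $\cI(n-m,k/2)\preceq(\frac k2I_d+B)^{-1}$, so the eigenvalues at least $\epsilon^2k$ contribute at most $\cN(\epsilon^2k)$ to the scalar product. For the other eigenvalues, we use that $\cI(n-m,k/2)$ is the sum of an inverse covariance matrix and a positive semidefinite matrix of trace $J(n-m,k/2)$. Since $n-m+k/2\geq(n+k)/4$,
\[
\langle B,\cI(n-m,k/2)\rangle\leq\cN(\epsilon^2k)+\frac{4b}{n+k}+\epsilon^2kJ(n-m,k/2).
\]
Lemma~\ref{lem:info}(ii) gives $kJ(n,k)\leq4H(n,k/2)$ for all $n$ and $k$. As $m/k\leq\min(1,2n/(n+k))$, we obtain
\[
\frac{w^2}{k}\leq\cN(\epsilon^2k)+\frac{8bn}{(n+k)^2}+8\epsilon^2H(n-m,k/4).
\]
Next, $H(n-m,k+m)=H(n-m,2k)$, because either $m=k$ or both sides vanish. Lemma~\ref{lem:info}(iv) and the inequality $w\sqrt J\leq\epsilon kJ+w^2/(4\epsilon k)$ now yield
\begin{multline}\label{eq:recursion}
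H(n,k)\leq H(n-m,2k)+4\epsilon H(n,k/2)+2\epsilon H(n-m,k/4)\\
+\frac{\cN(\epsilon^2k)}{4\epsilon}+\frac{2bn}{\epsilon(n+k)^2}.
\end{multline}

\subsection{Summation over the scales}

The last term of (\ref{eq:recursion}) is absorbed by the function
\[
\Phi(n,k)=\frac{20b}{\epsilon}\,\frac{n}{\sqrt k\,(n+k)^{3/2}} .
\]
Indeed, that term is at most $\Phi(n,k)/10$. Moreover, using $n-m+k/4\geq(n+k)/8$,
\[
\Phi(n-m,2k)\leq\frac{\Phi(n,k)}{\sqrt2},\quad\Phi(n,k/2)\leq4\Phi(n,k),\quad\Phi(n-m,k/4)\leq46\Phi(n,k),
\]
and $2^{-1/2}+108\epsilon+1/10<1$. Fix $n_0\geq1$ and set
\[
h(k)=\max_{0\leq n\leq n_0}\big(H(n,k)-\Phi(n,k)\big)_+,\qquad\cW=\max_{1\leq n\leq n_0}W_2(\mu^{*n},\gamma_n)^2<\infty .
\]
Subtracting $\Phi(n,k)$ from (\ref{eq:recursion}) gives, for $k\in\cK$,
\beq\label{eq:h}
h(k)\leq h(2k)+4\epsilon h(k/2)+2\epsilon h(k/4)+\frac{\cN(\epsilon^2k)}{4\epsilon}.
\eeq
By Lemma~\ref{lem:info}(iii), $kh(k)\leq\cW/2$ for all $k>0$. The sum $S=\sum_{k\in\cK}kh(k)$ is finite: if $k\geq n_0\geq n$, then (\ref{eq:w}) gives $w^2\leq2nb/k$, whence $H(n,2k)\leq nb/k^2$ by Lemma~\ref{lem:info}(iii). We multiply (\ref{eq:h}) by $k$, sum over $\cK$ and use (\ref{eq:count}):
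\[
S\leq\frac S2+8\epsilon\Big(S+\frac{\cW}{2}\Big)+8\epsilon(S+\cW)+\frac{b}{2\epsilon^3}.
\]
Therefore
\beq\label{eq:S}
S\leq25\epsilon\cW+2b/\epsilon^3 .
\eeq

Let $L\leq n\leq n_0$. The function $\Phi(n-L,\cdot)$ is non-increasing and its integral over $(0,\infty)$ is at most $40b/\epsilon$, so $\sum_{k\in\cK}k\Phi(n-L,k)\leq80b/\epsilon$. By Lemma~\ref{lem:info}(v) and (ii),
\[
W_2(\pi_{n-L,L},\gamma_{nI_d+B})^2\leq4\sum_{k\in\cK}kH(n-L,k)\leq4S+Cb\leq\frac{\cW}{10}+Cb .
\]
Replacing the first $L$ summands directly, and adding and removing $\gamma_B$, we get
\[
W_2(\mu^{*n},\gamma_n)\leq\sqrt L\,W_2(\mu,\gamma)+2\sqrt b+\sqrt{\cW/10+Cb}.
\]
For $n<L$ the first term alone is an upper bound. Taking the maximum over $n\leq n_0$ proves (\ref{eq:W2bound}), since $(1-10^{-1/2})^{-1}<3/2$.

For (\ref{eq:Jsum}), take $n_0=n$ and $n_k=(n-2k)_+$. Since $n_k+k/4\geq n/8$,
\[
k^2J(n_k,k/2)\leq8kH(n_k,k/4)\leq8kh(k/4)+Cb\sqrt{k/n}.
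\]
The sum over $k<n$ is at most $32(S+\cW)+Cb$. We conclude with (\ref{eq:S}) and (\ref{eq:W2bound}). \qed

\section{The Central Limit Theorem in $W_p$ distances}\label{sec:Wp}

Let $p>2$ and keep the path, the matrix $B$ and the notations of Section~\ref{sec:W2}. Let $Q\geq LW_2(\mu,\gamma)^2+b$ and $k_0=\max(1,Q)$. Fix $n>L$; in this section, $k$ ranges over the elements of $\cK$ smaller than $n$. Set
\[
\kappa=\frac12-\frac1p,\qquad
\omega_k=\min\Big\{\frac kL,\ \frac nk,\ \max\Big(\frac k{k_0},\frac{k_0}k\Big)\Big\},\qquad
\theta_k=\begin{cases}1&\text{if }k<k_0,\\ \omega_k^{-1/(2p)}&\text{if }k\geq k_0.\end{cases}
\]
Note that $\omega_k\geq1$, and that for each $c>0$ the sum $\sum_k\omega_k^{-c}$ is bounded in terms of $c$ only. To reach the moment order $p+2$ in Theorem~\ref{thm:pseudo}, we allow a different path at each scale.

\begin{proposition}\label{pro:Wp}
For each $k$, consider an admissible path from a measure $\alpha_k$, with action matrix at most $B/L$ and $p$-action $a(k)$. Let
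\[
e(k)=\max_{m\leq k/L}W_p\big((\mu*\gamma_\ell)^{*m},\alpha_k^{*m}\big).
\]
Then, for $0<\delta<1/(2p)$,
\[
W_p(\mu^{*n},\gamma_n)\leq C_{p,\delta}\Big(\sqrt L\,W_p(\mu,\gamma)+\sqrt Q+\sum_k\omega_k^\delta\big(Le(k)+\sqrt L\,(k/L)^{-\kappa}\theta_ka(k)\big)\Big).
\]
\end{proposition}

Theorem~\ref{thm:main} for $p>2$ follows. Use the same path from $\mu*\gamma_\ell$ at all scales, with $B=LA$ and $Q=L(W_2(\mu,\gamma)^2+a_2^2)$, and choose $\delta<\kappa$. Then $e(k)=0$, and the series is at most $C_p\sqrt L\,a_p$ because $\omega_k\leq k/L$. The case $n\leq L$ is covered by (\ref{eq:rosenthal}).

We now prove the proposition. By (\ref{eq:rosenthal}), passing from $\mu^{*n}$ to $\pi_{n-L,L}$ and from $\pi_{0,n}$ to $\gamma_n$ costs at most $C_p(\sqrt L\,W_p(\mu,\gamma)+\sqrt b)$. In between, stage $k$ goes from $\pi_{n-k,k}$ to $\pi_{n-k-m,k+m}$, where $m=\min(k,n-k)$. These two measures are those of (\ref{eq:rounds}) with
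\[
\eta=\eta_k:=\pi_{(n-2k)_+,k/2}.
\]

\subsection{Moments of the score}

Let $\rho_k$ be the score of $\eta_k$, evaluated at a vector of law $\eta_k$. Let $\cI_k=\cI(\eta_k)$ and $q_k=k^2J(\eta_k)$, so that $\sum_kq_k\leq CQ$ by (\ref{eq:Jsum}). Since $(n-2k)_++k/2\geq n/4$, Lemma~\ref{lem:info}(i) gives
\beq\label{eq:Ik}
\cI_k\preceq\big(\tfrac k2I_d+B\big)^{-1},\qquad\cI_k\preceq\tfrac4nI_d+E_k,\quad\text{with }E_k\succeq0,\ \tr E_k=q_k/k^2 .
\eeq
Let $M$ be a deterministic matrix. By (\ref{eq:score}) and the equivalence of Gaussian moments, $\|M\rho_k\|_{2p-2}\leq C_pk^{-1/2}\|M\|$. H\"older's inequality $\|\cdot\|_p\leq\|\cdot\|_2^{1/p}\|\cdot\|_{2p-2}^{1-1/p}$ then yields
\beq\label{eq:holder}
k\|M\rho_k\|_p^2\leq C_p\big(k\langle M^TM,\cI_k\rangle\big)^{1/p}\|M\|^{2-2/p}.
\eeq
By (\ref{eq:Ik}), $k\cI_k\preceq2I_d$, and $k\cI_k\preceq C(k/n+k_0/k)I_d\preceq C\omega_k^{-1}I_d$ when $k\geq k_0$. Hence
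\beq\label{eq:holder2}
\|M\rho_k\|_p\leq C_pk^{-1/2}\theta_k\|M\| .
\eeq

\subsection{Weighted distances}

The costs of the stages are square summable, but their plain sum may be too large. We therefore measure each stage in its own norm. Work in an eigenbasis of $B$, with eigenvalues $\lambda_1,\dots,\lambda_d$. For $j\geq0$, let $P_{k,j}$ be the projection onto the coordinates $i$ such that
\[
2^j\leq\min\big\{\omega_k,\ \max(k/\lambda_i,\lambda_i/k)\big\}<2^{j+1},
\]
with $k/0=\infty$. Then $\sum_jP_{k,j}=I_d$. The middle quantity equals one of six expressions proportional to $k$ or to $1/k$, and each of them lies in $[2^j,2^{j+1})$ for at most one $k$. Thus $\sum_kP_{k,j}\preceq6I_d$.

Let $\Omega_k=\sum_j2^{\delta j}P_{k,j}$. Its operator norm is at most $\omega_k^\delta$, and $\sum_k\Omega_k^{-2}\preceq C_\delta I_d$. The Cauchy--Schwarz inequality in each coordinate gives $\|\sum_ky_k\|^2\leq C_\delta\sum_k\|\Omega_ky_k\|^2$ for all vectors $y_k$. Let $d_k$ be the $W_{p,\Omega_k}$ distance between the two ends of stage $k$. Gluing optimal couplings and using the triangle inequality in $L^{p/2}$, we get
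\beq\label{eq:glue}
W_p(\pi_{n-L,L},\pi_{0,n})^2\leq C_\delta\sum_kd_k^2 .
\eeq
In Lemma~\ref{lem:block} we integrate by parts in the index that carries the larger weight. That is, we take
\[
\Theta_k(M)=\sum_j\Big(P_{k,j}+2\sum_{j'<j}P_{k,j'}\Big)MP_{k,j}.
\]
For symmetric $M$ we have $\Theta_k(M)+\Theta_k(M)^T=2M$, $\|\Theta_k(M)\|\leq2\|M\|$ and
\beq\label{eq:gauge}
\|\Omega_k\Theta_k(M)y\|\leq2\sum_j2^{\delta j}\|MP_{k,j}y\| .
\eeq

\subsection{Summation of the stages}

Let $\bar\sigma_u$ refer to the path from $\alpha_k$, and let $A_u=\EE[\bar\sigma_u^2]$. For $m\leq k/L$, apply (\ref{eq:rosenthal}) conditionally on $\rho_k$. Using (\ref{eq:gauge}) for the first term and (\ref{eq:holder2}) for the second,
\begin{multline*}
\big\|\Omega_k\Theta_k(\bar\sigma_u^{(m)})\rho_k\big\|_p\leq C_p\sqrt{k/L}\,\sum_j2^{\delta j}\big\|A_u^{1/2}P_{k,j}\rho_k\big\|_p\\
+C_p(k/L)^{1/p}\omega_k^\delta k^{-1/2}\theta_k\|\bar\sigma_u\|_p .
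\end{multline*}
By (\ref{eq:holder}), H\"older's inequality in $u$ and $\int_0^1A_u\,du\preceq B/L$,
\[
\int_0^1\big\|A_u^{1/2}P_{k,j}\rho_k\big\|_p\,du\leq\frac{C_p\,x_{k,j}}{\sqrt{kL}},\qquad
x_{k,j}^2:=\big(k\langle BP_{k,j},\cI_k\rangle\big)^{1/p}\big(\tr(BP_{k,j})\big)^{1-1/p}.
\]
In each of the $L$ terms of (\ref{eq:rounds}), we first replace $\mu*\gamma_\ell$ by $\alpha_k$, at a cost at most $\omega_k^\delta e(k)$, and then apply Lemma~\ref{lem:block}. This gives
\beq\label{eq:dk}
d_k\leq C_p\sum_j2^{\delta j}x_{k,j}+C_p\,\omega_k^\delta\big(Le(k)+\sqrt L\,(k/L)^{-\kappa}\theta_ka(k)\big).
\eeq

Fix $j$. The projection $P_{k,j}$ vanishes unless $k\leq2^{-j}n$, and on its range each eigenvalue of $B$ is either at least $2^jk$ or at most $2^{-j}k$. We use the first bound of (\ref{eq:Ik}) for the large eigenvalues and the second for the small ones. With (\ref{eq:count}), we find
\[
\sum_kk\langle BP_{k,j},\cI_k\rangle\leq\sum_{k\leq2^{-j}n}\Big(k\cN(2^jk)+\frac{4kb}{n}+2^{-j}q_k\Big)\leq C2^{-j}Q .
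\]
Also $\sum_k\tr(BP_{k,j})\leq6b$, so H\"older's inequality gives $\sum_kx_{k,j}^2\leq C2^{-j/p}Q$. As $\delta<1/(2p)$, Minkowski's inequality shows that the first term of (\ref{eq:dk}) has $\ell^2$ norm in $k$ at most $C_{p,\delta}\sqrt Q$. We bound the $\ell^2$ norm of the second term by its sum, and (\ref{eq:glue}) completes the proof. \qed

\section{Construction of paths}\label{sec:paths}

We use two constructions, both proved in Section~\ref{sec:technical}. The first removes conditionally centered vectors, by running Brownian motions along rays as in Walsh's Brownian motion.

\begin{lemma}\label{lem:walsh}
Let $U,\xi_1,\dots,\xi_r$ be centered and square integrable, with $\EE[\xi_a\mid U,(\xi_{a'})_{a'\neq a}]=0$ for every $a$. Let $M=\sum_a\xi_a\xi_a^T$. There is a path from the law of $U+\sum_a\xi_a$ to that of $U$, along which the covariance does not exceed its initial value, such that $a_p\leq C_p\|M\|_p$ for all $p\geq2$. If $r=1$, its action matrix satisfies $A\preceq C\,\EE[\|\xi_1\|^2\xi_1\xi_1^T]$.
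\end{lemma}

The second removes a function of a Gaussian vector. Let $G\sim\gamma$, and let $T_sg(x)=\EE[g(sx+\sqrt{1-s^2}\,G)]$, $s\in[0,1]$, be the Mehler operators. For $g:\RR^d\to\RR^d$ we write $\nabla g$ for the Jacobian matrix.

\begin{lemma}\label{lem:gauss}
For $g:\RR^d\to\RR^d$ in $L^2(\gamma)$ and $s<1$,
\beq\label{eq:bessel}
\|\nabla T_sg\|^2\leq\frac{s^2}{1-s^2}\,T_s(\|g\|^2).
\eeq
Suppose moreover that $g\in W^{1,2}(\gamma)$ and $\EE[g(G)]=0$, and let $v>0$. There is a matrix field $F$, with $\|F(G)\|_q\leq\frac\pi2\|g(G)\|_q$ for all $q\geq2$, such that $Y_u=\sqrt v\,G+ug(G)$ is a path, with $\sigma_u$ the symmetric part of $F(G)(\sqrt v\,I_d+u\nabla g(G))^T$. Its covariance is at most $(1-u)\Cov(Y_0)+u\Cov(Y_1)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:pseudo}}

Let $\Delta=X-Z$, which we may assume to be in $L^{p+2}$. Take $v=1+\ell=4p$, so that $L$ depends only on $p$. With $Z'\sim\gamma$ independent of $(X,Z)$, set
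\[
G=\frac{Z+\sqrt\ell\,Z'}{\sqrt v},\qquad g(G)=\EE[\Delta\mid G],\qquad U=\sqrt v\,G+g(G),\qquad V=\Delta-g(G).
\]
Then $G\sim\gamma$, $U+V\sim\mu*\gamma_\ell$, $\EE[V\mid G]=0$ and $\|V\|_q\leq2\|\Delta\|_q$ for all $q\geq1$. In particular $\Cov(U)\preceq vI_d$.

\emph{From $U$ to $\gamma_v$.} Let $g_0(Z)=\EE[\Delta\mid Z]$. Then $g=T_{1/\sqrt v}\,g_0=T_{1/\sqrt2}\,g_1$, where $g_1=T_{1/\sqrt{2p}}\,g_0$. Nelson's hypercontractivity theorem (Theorem 5.2.3 of \citep{BGL}), applied to $\|g_0\|$, gives $\|g_1(G)\|_{2p}\leq\|\Delta\|_2$. By (\ref{eq:bessel}), both $\|g(G)\|_{2p}$ and $\|\nabla g(G)\|_{2p}$ are at most $\|\Delta\|_2$. Lemma~\ref{lem:gauss} and H\"older's inequality thus provide a path from the law of $U$ to $\gamma_v$, with covariance at most $vI_d$ and $p$-action at most $C_p(\|\Delta\|_2+\|\Delta\|_2^2)$. Let $A'$ be its action matrix.

\emph{Truncation of $V$.} For $t\in(0,\infty]$, let
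\[
c_t=\EE[V1_{\|V\|^2\leq t}\mid G]=-\EE[V1_{\|V\|^2>t}\mid G],\qquad V^t=V1_{\|V\|^2\leq t}-c_t .
\]
The matrix $\Gamma_t=\Cov(V)-\Cov(V^t)=\EE[VV^T1_{\|V\|^2>t}]+\EE[c_tc_t^T]$ is positive semidefinite, with trace at most $2\EE[\|V\|^21_{\|V\|^2>t}]$. Let $\beta_t$ be the law of $U+V^t$ convolved with $\gamma_{\Gamma_t}$. It has covariance $vI_d$, and $\beta_\infty=\mu*\gamma_\ell$. We obtain an admissible path from $\beta_t$ by removing $\gamma_{\Gamma_t}$, then removing $V^t$ with Lemma~\ref{lem:walsh}, and then following the previous path.

One matrix $B$ serves for all $t$. Indeed, $c_tc_t^T\preceq\EE[VV^T\mid G]$, so
\[
V^t(V^t)^T\preceq R:=2\big(VV^T+\EE[VV^T\mid G]\big).
\]
All our paths therefore have action matrix at most $B/L$, where $B=CL(\EE[(\tr R)R]+A')$. Since $\EE[(\tr R)^2]\leq16\EE[\|V\|^4]$, we may take
\[
Q=C_p\big(\|\Delta\|_2^2+\|\Delta\|_4^4\big)\geq\max\big(LW_2(\mu,\gamma)^2+b,\ \EE[\|V\|^4]\big).
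\]
For $p=2$, the theorem now follows from (\ref{eq:W2bound}).

\emph{The case $p>2$.} For $n\leq L$ we use (\ref{eq:rosenthal}). For $n>L$ we apply Proposition~\ref{pro:Wp} with $\alpha_k=\beta_{t_k}$ and $t_k=k\,\omega_k^{1/(2p)}$. Let $m_p=\|V\|_{p+2}^{1+2/p}$. Since $\|V-V^t\|_q\leq2\|V1_{\|V\|^2>t}\|_q$, inequality (\ref{eq:rosenthal}) and Markov's inequality give
\[
e(k)\leq C_p\big((k/t_k)^{1/2}\sqrt Q+(k/t_k)^{1/p}m_p\big)\leq C_p\,\omega_k^{-1/(2p^2)}\big(\sqrt Q+m_p\big).
\]
Next, $a(k)\leq C_p(\sqrt Q+\|V^{t_k}\|_{2p}^2)$, and $k^{-\kappa}\sqrt Q\leq\omega_k^{-\kappa}\sqrt Q$. As $\|V^t\|\leq2\sqrt t$ and $\|V^t\|_q\leq2\|V\|_q$,
\[
\|V^t\|_{2p}^2\leq C_p\min\big(t^{\kappa}m_p,\ t^{2\kappa}Q^{1/p}\big).
\]
If $k\geq k_0$, the first bound gives
\[
k^{-\kappa}\theta_k\|V^{t_k}\|_{2p}^2\leq C_p\,\omega_k^{(\kappa-1)/(2p)}m_p\leq C_p\,\omega_k^{-1/(4p)}m_p .
\]
If $k<k_0$, then $k_0=Q$ and $k\leq Q/\omega_k$, so the second bound gives
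\[
k^{-\kappa}\theta_k\|V^{t_k}\|_{2p}^2\leq C_p\big(k\,\omega_k^{1/p}\big)^\kappa Q^{1/p}\leq C_p\,\omega_k^{-\kappa/2}\sqrt Q .
\]
With $c=\min(\kappa/2,1/(2p^2))$ and $\delta=c/2$, the series in Proposition~\ref{pro:Wp} is thus at most
\[
C_p\big(\sqrt Q+m_p\big)\sum_k\omega_k^{-c/2}\leq C_p\big(\sqrt Q+m_p\big).
\]
This proves (\ref{eq:pseudo}). The last assertion follows by choosing a coupling that is optimal for $W_{p+2}$, since $w^{1+2/p}\leq w+w^2$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

In each case we apply Theorem~\ref{thm:main}, assuming that the right-hand side of the claimed bound is finite.

(a) Let $M=\sum_a\xi_a\xi_a^T$. Lemma~\ref{lem:walsh} with $U=0$, followed by the addition of a Gaussian vector, gives $D_{p,0}(\mu)\leq C_p\|M\|_p$. Since $\EE[M]=I_d$, we have $\|M\|_p\geq\sqrt d$. Burkholder's inequality gives $\|X\|_p^2\leq C_p\|\tr M\|_{p/2}\leq C_p\sqrt d\,\|M\|_p$. Hence $W_p(\mu,\gamma)\leq C_p\|M\|_p$ as well.

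(b) Let $v=1+\ell$ and $Y_u=\sqrt{1-u}\,Y+\sqrt{uv}\,G$, with $G\sim\gamma$ independent of $Y$. The Stein identity and a Gaussian integration by parts give
\[
\frac d{du}\EE[\phi(Y_u)]=\frac12\EE\langle vI_d-\tau(Y),\nabla^2\phi(Y_u)\rangle .
\]
Therefore $D_{p,\ell}(\mu)\leq\|\tau(Y)-vI_d\|_p$. Under the Poincar\'e inequality, \citep{CFP} provides a Stein kernel with $\EE[\tau(Y)]=vI_d$ and $\EE[\|\tau(Y)\|^2]\leq K\EE[\|Y\|^2]=Kvd$. It remains to note that $W_2(\mu,\gamma)^2\leq2d$ and $K\geq1$.

(c) Apply Lemma~\ref{lem:gauss} with $v=1$ and $g(x)=T(x)-x$. The Gaussian Poincar\'e inequality and $\Cov(X)=I_d$ force $\Lambda\geq1$, so $I_d+u\nabla g=(1-u)I_d+u\nabla T$ has operator norm at most $\Lambda$. Hence $D_{p,0}(\mu)\leq\pi\Lambda\|T(Z)-Z\|_p$, and clearly $W_p(\mu,\gamma)\leq\|T(Z)-Z\|_p$. \qed

\medskip
Let us show how (b) applies to discrete measures. Suppose that, for bounded $f$,
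\[
\Var_\mu(f)\leq\iint(f(y)-f(x))^2\,q(x,dy)\,\mu(dx),
\]
where the jumps of the kernel $q$ have length at most $h$ and $\int(y-x)(y-x)^Tq(x,dy)\preceq K_0I_d$ for all $x$. Let $G\sim\gamma_{h^2}$ be independent of $X$, and let $\tilde f(x)=\EE[f(x+G)]$. For $\|z\|\leq h$ and $s\in[0,1]$, the density of $G+sz$ with respect to the law of $G$ has second moment at most $e$. So
\[
(\tilde f(x+z)-\tilde f(x))^2\leq e\,\EE\big[(z\cdot\nabla f(x+G))^2\big].
\]
Splitting the variance of $f(X+G)$ according to $X$ shows that $\mu*\gamma_{h^2}$ has Poincar\'e constant at most $h^2+eK_0$. Consequently
\[
W_2(\nu_n,\gamma)\leq C(1+h^2)\sqrt{\frac{(h^2+K_0)d}{n}} .
\]

\section{Technical results}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:info}}\label{sec:infoproof}

Let $N\sim\pi$. Since $\EE[\rho(N)N^T]=-I_d$, the matrix $\cI(\pi)-\Sigma^{-1}$ is the covariance of $\rho(N)+\Sigma^{-1}N$. Together with (\ref{eq:score}), this gives (i).

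For (ii), let $N'=N+G$ with $G\sim\gamma_t$ independent of $N$, and let $\Sigma'=\Sigma+tI_d$. The score $\rho'(N')$ equals both $\EE[\rho(N)\mid N']$ and $-\EE[G\mid N']/t$. Hence
\[
\rho'(N')+\Sigma'^{-1}N'=\Sigma'^{-1}\Sigma\;\EE[\rho(N)+\Sigma^{-1}N\mid N'],
\]
and $J(\pi*\gamma_t)$ is non-increasing in $t$. De Bruijn's identity $\frac d{dt}H(\pi*\gamma_t)=-\frac12J(\pi*\gamma_t)$ then proves (ii).

Assertion (iii) follows from the joint convexity of relative entropy, because the relative entropy between two translates of $\gamma_t$ by $x$ and $y$ is $\|x-y\|^2/(2t)$.

Assertion (iv) is the HWI inequality of Otto and Villani \citep{OV} for the log-concave reference measure $\gamma_\Sigma$. The form with two arbitrary measures is contained in Theorems 2.4.9 and 10.4.9 of \citep{AGS}.

For (v) we use the martingale coupling of \citep{EMZ}; a closely related inequality appears in \citep{FSWW}. Observe the process $sN+\beta_s$, where $\beta$ is an independent Brownian motion, and let $\Gamma_s$ be the conditional covariance of $N$ at time $s$. The filtering equation (Chapter 8 of \citep{LS}) gives $N=\int_0^\infty\Gamma_s\,d\tilde\beta_s$, where $\tilde\beta$ is the innovation Brownian motion. With $\Gamma_s^0=(\Sigma^{-1}+sI_d)^{-1}$, the vector $G=\int_0^\infty\Gamma_s^0\,d\tilde\beta_s$ has law $\gamma_\Sigma$. By It\^o's isometry,
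\[
\EE[\|N-G\|^2]=2\tr\Sigma-2\int_0^\infty\langle\Gamma_s^0,\EE[\Gamma_s]\rangle\,ds=2\int_0^\infty\langle\Gamma_s^0,\Gamma_s^0-\EE[\Gamma_s]\rangle\,ds .
\]
Put $t=1/s$. By (\ref{eq:score}), $\EE[\Gamma_s]=tI_d-t^2\cI(\pi*\gamma_t)$, while $\Gamma_s^0=tI_d-t^2(\Sigma+tI_d)^{-1}\preceq tI_d$. So $\Gamma_s^0-\EE[\Gamma_s]$ is positive semidefinite with trace $t^2J(\pi*\gamma_t)$, and
\[
W_2(\pi,\gamma_\Sigma)^2\leq2\int_0^\infty tJ(\pi*\gamma_t)\,dt\leq4\int_0^\infty H(\pi*\gamma_t)\,dt,
\]
by de Bruijn's identity and Fubini's theorem. \qed

\subsection{Proof of Lemma~\ref{lem:walsh}}

Let $\beta^1,\dots,\beta^r$ be independent real Brownian motions, independent of $(U,\xi_1,\dots,\xi_r)$. Let $\tau_a$ be the exit time of $\beta^a$ from $(-1,1)$, and set
\[
Y_t=U+\sum_a|\beta^a_{t\wedge\tau_a}|\,\xi_a,\qquad\sigma_t=\frac12\sum_a1_{t<\tau_a}\,\xi_a\xi_a^T,\qquad t\in[0,\infty].
\]
The vectors $U,\xi_1,\dots,\xi_r$ are uncorrelated, so $\Cov(Y_t)\preceq\Cov(Y_\infty)$. For $\phi\in\mathcal C_c^\infty$, the function $f(s)=\EE[\phi(U+\sum_as_a\xi_a)]$ is of class $\mathcal C^2$. The centering assumption gives $\partial_af=0$ on $\{s_a=0\}$. Hence $s\mapsto f(|s_1|,\dots,|s_r|)$ is also of class $\mathcal C^2$, and It\^o's formula yields
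\[
\frac d{dt}\EE[\phi(Y_t)]=\EE\langle\sigma_t,\nabla^2\phi(Y_t)\rangle .
\]
The scalar products $\langle\xi_a\xi_a^T,\xi_{a'}\xi_{a'}^T\rangle$ are non-negative. Thus $\|\sigma_t\|\leq\|M\|$, and the mean of $\|\sigma_t\|^2$ over the Brownian motions is at most $\PP(\tau_1>t)\|M\|^2$. It follows that $\|\sigma_t\|_p\leq\PP(\tau_1>t)^{1/p}\|M\|_p$. For $r=1$ we also have $\EE[\sigma_t^2]=\frac14\PP(\tau_1>t)\EE[\|\xi_1\|^2\xi_1\xi_1^T]$.

The change of time $u=1/(1+t)$ gives a path from $Y_\infty$ to $Y_0$, with
\[
a_p^2\leq4\int_0^\infty(1+t)^2\|\sigma_t\|_p^2\,dt,\qquad A\preceq\int_0^\infty(1+t)^2\,\EE[\sigma_t^2]\,dt .
\]
Since $\PP(\tau_1>t)$ decays exponentially, both claims follow. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

A Gaussian integration by parts gives
\[
\nabla T_sg(x)=\frac{s}{\sqrt{1-s^2}}\,\EE\big[g(sx+\sqrt{1-s^2}\,G)\,G^T\big],
\]
and (\ref{eq:bessel}) is Bessel's inequality for the orthonormal coordinates of $G$. Let
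\[
F=\int_0^1T_s(\nabla g)\,ds=\int_0^1s^{-1}\nabla T_sg\,ds .
\]
By (\ref{eq:bessel}) and the contractivity of $T_s$ on $L^{q/2}(\gamma)$,
\[
\|F(G)\|_q\leq\|g(G)\|_q\int_0^1\frac{ds}{\sqrt{1-s^2}}=\frac\pi2\|g(G)\|_q .
\]
The Gaussian covariance identity states that $\EE[g(G)\cdot f(G)]=\EE\langle F(G),\nabla f(G)\rangle$ for vector fields $f\in W^{1,2}(\gamma)$. With $f(x)=\nabla\phi(\sqrt v\,x+ug(x))$, it gives
\[
\frac d{du}\EE[\phi(Y_u)]=\EE[g(G)\cdot\nabla\phi(Y_u)]=\EE\big\langle F(G)(\sqrt v\,I_d+u\nabla g(G))^T,\nabla^2\phi(Y_u)\big\rangle .
\]
Finally $Y_u=(1-u)Y_0+uY_1$, and the covariance bound follows by convexity. \qed

\end{document}
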